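\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{$\omega$-Lie algebras via exterior forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zusmanovich's structure theorem for
finite-dimensional $\omega$-Lie algebras, over every field of characteristic
different from $2$ and $3$, by differentiating the defining identity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be an anticommutative algebra over a field $K$, equipped with a bilinear
form $\omega$. One says that $L$ is an \textit{$\omega$-Lie algebra} when all
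$x,y,z\in L$ satisfy the \textit{$\omega$-Jacobi identity}
\begin{equation}\label{jacobi}
[[x,y],z] + [[z,x],y] + [[y,z],x] = \omega(x,y)z + \omega(z,x)y + \omega(y,z)x .
\end{equation}

The notion is due to Nurowski \cite{N}. The basic structural result is
Zusmanovich's theorem \cite[Theorem 1]{Z}. It says that in characteristic
$\ne 2,3$, a non-Lie $\omega$-Lie algebra $L$ of finite dimension $n>3$ either has
a Lie subalgebra of codimension $1$ of one of four listed types, or has
$\Ker\omega$ almost abelian of codimension $2$, with the abelian part acting
nilpotently on $L$. In particular, some abelian subalgebra has codimension at most
$3$. A companion result, \cite[Theorem 2]{Z}, bounds by $4$ the dimension of
semisimple non-Lie algebras. The proof in \cite{Z} goes through root space
decompositions, quasi-ideals and generalized derivations, and ends with a computer
calculation based on the classification in dimension $3$. The classification over
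$\mathbb C$ by Chen, Ni and Yu \cite{CNY} takes the theorem as its starting point.

The work closest to ours is a recent paper by Chen and Zhang \cite{CZ}, which
treats characteristic zero. They combine an identity in four variables with the
trace formula
\begin{equation}\label{trace}
\tr\ad[x,y] = (n-2)\,\omega(x,y)
\end{equation}
to show that $\Ker\omega$ has codimension $2$, and then study the action of
$\Ker\omega$ on $L/\Ker\omega$. (In terms of structure constants, the formula goes
back to \cite{N}.) Their aim is different, but the characteristic zero case of the
structure theorem can be read off from \cite[\S\S 2--3]{CZ}. The argument depends
on dividing (\ref{trace}) by $n-2$ to get a linear form $\lambda$ with
$\omega(x,y)=\lambda([x,y])$. In positive characteristic no such form need exist
(Example \ref{weyl}).

We keep the plan of letting $\Ker\omega$ act on a plane, and carry it out with the
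Chevalley--Eilenberg differential $d$, in terms of which (\ref{jacobi}) reads
$d^2\xi=\omega\wedge\xi$. Differentiating once gives the four-variable identity,
which is obtained in \cite{Z} and \cite{CZ} by expanding triple commutators.
Differentiating again shows that $\omega$ has rank $2$ when $n\ge6$. Thus
(\ref{trace}) is needed only for $n=3,4,5$, where $n-2$ is invertible. The role of
$\lambda$ is taken over by the quotient of $-d\omega$ by $\omega$, which always
exists. Finally, one argument proves nilpotency for abelian and almost abelian
kernels at once. Only linear algebra is used, and the ground field is never
extended.

The proof of the structure theorem occupies \S\S \ref{s-forms}--\ref{s-kernel}.
In \S \ref{s-ideals}, needed only for the companion result, we adapt an argument
of \cite{CZ} to produce solvable ideals. Both theorems are formulated, in slightly
sharper form, in \S \ref{s-main}. The examples in \S \ref{s-quest} show, among
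other things, that both fail in characteristic $3$.

\section*{Notation and conventions}

Except in \S \ref{s-quest}, the characteristic of $K$ is neither $2$ nor $3$, and
$L$ is an $\omega$-Lie algebra of finite dimension $n$ which is not a Lie algebra.
Hence $n\ge3$ and $\omega\ne0$. Taking $y=x$ and $z\notin Kx$ in (\ref{jacobi}), we
see that $\omega$ is alternating. We write $\ad x=[x,\cdot\,]$ and
$$
R=\Ker\omega=\{u\in L \mid \omega(u,L)=0\}.
$$
For $u,v\in R$ and $x,y\in L$, the identity (\ref{jacobi}) specializes to
\begin{gather}
\ad[u,v]=[\ad u,\ad v], \label{two}\\
[[x,y],u]+[[u,x],y]+[x,[u,y]]=\omega(x,y)u. \label{one}
\end{gather}

A Lie algebra $H\oplus Ka$ with $[H,H]=0$ and $[a,h]=h$ for all $h\in H$ is
\textit{almost abelian}, with \textit{abelian part} $H$. An algebra is
\textit{semisimple} if it has no nonzero solvable ideals.

We will use twice that an operator $T$ on a $2$-dimensional space satisfies
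\begin{equation}\label{plane}
\varphi(Tx,y)+\varphi(x,Ty)=(\tr T)\,\varphi(x,y)
\end{equation}
for every alternating bilinear map $\varphi$ on that space, scalar- or
vector-valued.

\section{Exterior forms}\label{s-forms}

We regard $\bigwedge L^*$ as the algebra of alternating forms on $L$ with the usual
shuffle product. Thus, for $\xi\in L^*$,
$$
(\omega\wedge\xi)(x,y,z)=\omega(x,y)\xi(z)+\omega(z,x)\xi(y)+\omega(y,z)\xi(x).
$$
As for Lie algebras \cite{CE}, put $d\xi(x,y)=-\xi([x,y])$, and extend $d$ to
$\bigwedge L^*$ by the rule
$d(\alpha\wedge\beta)=d\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge d\beta$.
This requires only anticommutativity. For a $2$-form $\beta$ we have
\begin{equation}\label{d2form}
d\beta(x,y,z)=-\beta([x,y],z)-\beta([z,x],y)-\beta([y,z],x),
\end{equation}
as one sees on products of two linear forms. We abbreviate $\omega\wedge\omega$ to
$\omega^2$.

\begin{lemma}\label{forms}
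For every $\xi\in L^*$,
\begin{align}
d^2\xi &= \omega\wedge\xi, \label{b0}\\
\omega\wedge d\xi &= d\omega\wedge\xi, \label{b1}\\
\omega^2\wedge\xi &= 2\,d\omega\wedge d\xi. \label{b2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{d2form}), the equality (\ref{b0}) is the result of applying $\xi$ to
(\ref{jacobi}). The square of an odd derivation is a derivation, so
$d^2\beta=2\,\omega\wedge\beta$ for all $2$-forms $\beta$. Hence applying $d$ to
(\ref{b0}) gives
$$
2\,\omega\wedge d\xi=d\omega\wedge\xi+\omega\wedge d\xi,
$$
which is (\ref{b1}). Applying $d$ to (\ref{b1}) gives
$$
d\omega\wedge d\xi+\omega^2\wedge\xi=2\,\omega^2\wedge\xi-d\omega\wedge d\xi,
$$
which is (\ref{b2}).
\end{proof}

Evaluated at four vectors, (\ref{b1}) becomes \cite[Lemma 3.3]{Z}. A related
derivation of that identity, using an odd element of a superalgebra, is sketched
in \cite[\S 10]{Z}.

\section{Rank of $\omega$}\label{s-rank}

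\begin{lemma}\label{rank}
The form $\omega$ has rank $2$.
\end{lemma}

\begin{proof}
We can write $\omega=\xi_1\wedge\xi_2+\dots+\xi_{2r-1}\wedge\xi_{2r}$ with linearly
independent $\xi_i$, and $\omega^2\ne0$ if $r>1$. So it suffices to prove that
$\omega^2=0$.

Let $n\ge6$. By (\ref{b2}) and (\ref{b1}), for all $\xi,\eta\in L^*$,
$$
\omega^2\wedge\xi\wedge\eta=2\,d\omega\wedge\eta\wedge d\xi
=2\,\omega\wedge d\eta\wedge d\xi .
$$
The first expression is skew-symmetric in $\xi,\eta$ and the last is symmetric, so
both vanish. A monomial of degree $4$ omits at least two elements of a basis of
$L^*$. Taking these for $\xi,\eta$, we see that it does not occur in $\omega^2$.
Hence $\omega^2=0$.

Let $n\le5$; here we use the trace, as in \cite{CZ}. As an operator on $z$, the
left-hand side of (\ref{jacobi}) is $\ad[x,y]-[\ad x,\ad y]$, and the right-hand
side has trace $n\,\omega(x,y)+2\,\omega(y,x)$. This proves (\ref{trace}). As
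$n-2\in\{1,2,3\}$, we may put $\lambda(x)=\frac1{n-2}\tr\ad x$. Then
$d\lambda=-\omega$, so $d\omega=-\omega\wedge\lambda$ by (\ref{b0}). Now (\ref{b1})
with $\xi=\lambda$ gives $\omega^2=\omega\wedge\lambda\wedge\lambda=0$.
\end{proof}

\section{Kernel of $\omega$}\label{s-kernel}

By Lemma \ref{rank}, $\dim L/R=2$ and $\omega=\xi_1\wedge\xi_2$. Differentiating
$\omega\wedge\xi_i=0$ gives $d\omega\wedge\xi_i+\omega\wedge d\xi_i=0$. The two
summands are equal by (\ref{b1}), so $d\omega\wedge\xi_i=0$ for $i=1,2$. In a basis
of $L^*$ containing $\xi_1$ and $\xi_2$, every monomial of $d\omega$ therefore
contains both of them. That is,
\begin{equation}\label{lambda}
d\omega=-\omega\wedge\lambda
\end{equation}
for some $\lambda\in L^*$. Fix such a $\lambda$, taking for $n\le5$ the one found
in \S \ref{s-rank}.

In characteristic zero, the next statement is contained in
\cite[Proposition 2.3 and Lemma 2.4]{CZ}.

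\begin{lemma}\label{kernel}
For $u,v\in R$ we have $[u,v]=\lambda(u)v-\lambda(v)u$. The operator $\rho(u)$
induced by $\ad u$ on $L/R$ has trace $\lambda(u)$.
\end{lemma}

\begin{proof}
Choose $x,y$ with $\omega(x,y)=1$. By (\ref{b1}) and (\ref{lambda}),
$\omega\wedge(d\xi+\lambda\wedge\xi)=0$ for all $\xi\in L^*$. Evaluating at
$x,y,u,v$, we get $\xi([u,v])=\lambda(u)\xi(v)-\lambda(v)\xi(u)$, which is the
first claim. Evaluating (\ref{lambda}) at $x,y,u$, we get
$\omega([u,x],y)+\omega(x,[u,y])=\lambda(u)$, which is the second claim by
(\ref{plane}).
\end{proof}

Put $H=R\cap\Ker\lambda$. By Lemma \ref{kernel}, $H$ is an abelian ideal of $R$.
Its codimension in $L$ is $2$ or $3$.

\begin{lemma}\label{flag}
There is a subspace $P\supset R$ of codimension $1$ in $L$ such that
$[H,L]\subseteq P$ and $[H,P]\subseteq R$.
\end{lemma}

\begin{proof}
Let $h\in H$. Being a traceless operator on a plane, $\rho(h)$ is nilpotent or
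invertible. Suppose it is invertible. Since $(\ad h)^2R=0$, the subspace
$W=(\ad h)^2L$ is then a complement to $R$. It is invariant under $\ad h$, which
has trace zero on it. Take $x,y\in W$ with $\omega(x,y)=1$, and put $z=[x,y]$. By
(\ref{plane}), the identity (\ref{one}) for $u=h$ reduces to
$$
[z,h]=h.
$$
So $\rho(h)$ kills the class of $z$, whence $z\in R$, and (\ref{two}) gives
$[\rho(z),\rho(h)]=\rho(h)$. Multiplying by $\rho(h)^{-1}$ and taking traces, we
get $0=2$, a contradiction.

Thus the operators $\rho(h)$, $h\in H$, are nilpotent, and they commute by
(\ref{two}). So they annihilate a common line $P/R$ and, being nilpotent, act by
zero on the $1$-dimensional space $L/P$.
\end{proof}

This is all that Theorem \ref{main} requires, and the reader interested only in
that theorem may pass to \S \ref{s-main}.

\section{Ideals}\label{s-ideals}

In this section $n\ge4$, so $H\ne0$.

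\begin{lemma}\label{normal}
If $x\in L$ and $[x,H]\subseteq R$, then $[x,H]\subseteq H$.
\end{lemma}

\begin{proof}
Let $0\ne h\in H$. If $n=4$, then $\lambda([x,h])=\omega(x,h)=0$ by the choice of
$\lambda$. If $n\ge5$, there is $h'\in H\setminus Kh$. By (\ref{two}),
$[[x,h],h']=[[x,h'],h]$. By Lemma \ref{kernel} this means
$\lambda([x,h])h'=\lambda([x,h'])h$, so again $\lambda([x,h])=0$.
\end{proof}

The following proof is a shortened form of \cite[Lemmas 3.1, 3.2 and
Proposition 3.3]{CZ}, where a nonzero proper ideal is found in characteristic zero.

\begin{lemma}\label{ideal}
Either $I=\{u\in H\mid [u,L]\subseteq R\}$ is a nonzero abelian ideal of $L$, or
$P$ is a solvable ideal of $L$.
\end{lemma}

\begin{proof}
If $I=H$, then $I$ is an ideal by Lemma \ref{normal}. Otherwise take
$h\in H\setminus I$ and $x\in L\setminus P$, and put $y=[h,x]$. By Lemma
\ref{flag},
$$
L=P\oplus Kx,\qquad P=R\oplus Ky,\qquad H=I\oplus Kh .
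$$
If $[R,L]\subseteq P$ and $[x,y]\in P$, then $P$ contains $[L,L]$, so it is an
ideal. It is solvable, because by Lemma \ref{normal} it has the abelian ideal $H$
of codimension $\le2$. We show that either these two inclusions hold, or $I$ is a
nonzero ideal.

\textit{Case 1}. $H\ne R$. Take $a\in R$ with $\lambda(a)=1$, and let
$[a,x]\in sx+P$, $s\in K$. By (\ref{two}),
$$
[a,y]=[h,x]+[h,[a,x]]\in(1+s)y+R .
$$
Hence $1=\tr\rho(a)=1+2s$, and $s=0$. So $[R,L]\subseteq P$, and therefore
$[P,P]\subseteq P$. Modulo $P$, the identity (\ref{one}) for $u=a$ now reads
$[x,y]\equiv0$.

\textit{Case 2}. $H=R$. Then $[R,L]\subseteq P$, so we may assume that
$[x,y]\in sx+P$ with $s\ne0$. For $u\in I$, (\ref{two}) gives
$[u,y]=[h,[u,x]]=0$, so $[I,P]=0$. Thus $\ad y$ acts on the line $R/I$, by some
scalar $t$. Modulo $R$, the identity (\ref{one}) for $u=h$ reads $-sy+ty\equiv0$,
so $t=s$. Modulo $I$, the same identity for $u\in I$ reads $(s+t)[x,u]\equiv0$.
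Hence $[x,I]\subseteq I$, and $I$ is an ideal of dimension $n-3>0$.
\end{proof}

\section{Main theorems}\label{s-main}

\begin{theorem}\label{main}
Let $L$ be a finite-dimensional non-Lie $\omega$-Lie algebra over a field of
characteristic $\ne2,3$. Then $\Ker\omega$ has codimension $2$, and at least one of
the following is true:
\begin{enumerate}
\item $\dim L=3$.
\item $\Ker\omega$ is abelian, and is an ideal in a Lie subalgebra of codimension
$1$ in $L$.
\item $\Ker\omega$ is an almost abelian Lie algebra whose abelian part acts
nilpotently on $L$.
\end{enumerate}
Moreover, $L$ always contains an abelian subalgebra of codimension at most $3$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{rank}, and the abelian subalgebra is $H$.

If $H=R$, then $[P,P]=[R,P]\subseteq R$ by Lemma \ref{flag}. So $P$ is a subalgebra
with the abelian ideal $R$. It is a Lie algebra since $\omega(P,P)=0$, and (ii)
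holds.

If $H\ne R$ and $n>3$, then $R$ is almost abelian with abelian part $H\ne0$, by
Lemma \ref{kernel}. Each $\ad h$, $h\in H$, maps every term of the chain
$L\supset P\supset R\supset H\supset0$ into the next one, and (iii) holds.
\end{proof}

This contains \cite[Theorem 1]{Z}. Case (ii) there allows any of the four types of
subalgebras listed in \cite[Lemma 6.3(iii)]{Z}. Our subalgebra is always of the
first type: it has the form $A\oplus Ky$, where $A$ is an abelian ideal of it and
is the kernel of the linear form $\omega(\cdot\,,v)|_P$ for $v\notin P$.

From Lemma \ref{ideal} we get:

\begin{theorem}\label{semisimple}
Over a field of characteristic $\ne2,3$, every finite-dimensional semisimple
non-Lie $\omega$-Lie algebra has dimension $3$.
\end{theorem}

This is \cite[Theorem 2]{Z} with the bound lowered from $4$ to $3$. For simple
algebras in characteristic zero, the bound $3$ is due to Chen and Zhang \cite{CZ}.
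The $4$-dimensional algebra presented as simple in \cite[\S 9]{Z} is no exception:
in the notation used there, $K(e_3-e_4)$ is an ideal.

\section{Examples and further questions}\label{s-quest}

The first example explains why the trace formula alone cannot prove Theorem
\ref{main}.

\begin{example}\label{weyl}
Let $K$ have characteristic $p>0$, and let $M=K[t]/(t^p)$. On
$L=M\oplus Kx\oplus Ky$ put
$$
[M,M]=0,\qquad [x,y]=0,\qquad [x,f]=tf,\qquad [y,f]=f' \qquad (f\in M).
$$
Since $(tf)'-tf'=f$, this is an $\omega$-Lie algebra with $\Ker\omega=M$ and
$\omega(x,y)=1$. As $[x,y]=0$, the form $\omega$ is not a linear function of the
bracket.
\end{example}

The second example shows that semisimplicity in Theorem \ref{semisimple} has to be
understood in terms of solvable ideals. Contrary to what is asserted in
\cite[\S 6]{Z}, there need not be a nonzero abelian ideal, however large the
dimension is.

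\begin{example}
Let $A=K^m$ with $m\ge2$, let $\mu$ be the first coordinate, and let $D$ be the
cyclic shift of coordinates. On $L=A\oplus Kx$ put
$$
[u,v]=\mu(u)v-\mu(v)u,\qquad [x,u]=Du \qquad (u,v\in A).
$$
Then $A$ is an almost abelian Lie algebra, and the left-hand side of
(\ref{jacobi}) at $u,v,x$ equals $\mu(Du)v-\mu(Dv)u$. So $L$ is a non-Lie
$\omega$-Lie algebra with $\omega(A,A)=0$ and $\omega(x,u)=\mu(Du)$.

No element $x+u$ centralizes $A$, since $\ad u$ preserves $\Ker\mu$ and $D$ does
not. Hence a nonzero ideal meets $A$ nontrivially. Being $D$-invariant, the
intersection contains some $u$ with $\mu(u)\ne0$, and so it contains
$Ku+[u,A]=A$. Thus no nonzero ideal is abelian.
\end{example}

In \cite[Question 1]{Z} it is asked what happens in small characteristic. We have
divided by $3$ only once, in Lemma \ref{rank} for $n=5$. So both theorems remain
true in characteristic $3$ in all dimensions other than $5$. In dimension $5$ they
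fail.

\begin{example}\label{char3}
Let $K$ have characteristic $3$. Let $L$ have the basis $h,e_1,e_2,f_1,f_2$, with
\begin{gather*}
[h,e_i]=e_i,\quad [h,f_i]=-f_i,\quad [e_i,f_j]=0,\\
[e_1,e_2]=-h,\quad [f_1,f_2]=h ,
\end{gather*}
and let $\omega=e_1^*\wedge e_2^*+f_1^*\wedge f_2^*$. The left-hand side of
(\ref{jacobi}) equals $-2h=h$ at $(e_1,e_2,h)$ and $(f_1,f_2,h)$, equals $f_i$ at
$(e_1,e_2,f_i)$, equals $e_i$ at $(f_1,f_2,e_i)$, and vanishes at $(e_i,f_j,h)$.
So $L$ is an $\omega$-Lie algebra, with $\omega$ of rank $4$.

There is no Lie subalgebra of codimension $1$, as it would be a $4$-dimensional
isotropic subspace. Moreover, $L$ is simple: a nonzero ideal contains an
eigenvector of $\ad h$, hence contains $h$, and hence equals $L$.
\end{example}

\begin{question}
Over an algebraically closed field of characteristic $3$, is Example \ref{char3}
the only $5$-dimensional $\omega$-Lie algebra with $\omega$ of rank $4$?
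\end{question}

\begin{thebibliography}{CNY}

\bibitem[CZ]{CZ}
Y. Chen and R. Zhang,
\emph{Simple $\omega$-Lie algebras and $4$-dimensional $\omega$-Lie algebras over
$\mathbb C$}, revised version dated December 24, 2026;
\texttt{arXiv:2612.41606}.

\bibitem[CNY]{CNY}
Z. Chen, J. Ni and J. Yu,
\emph{The classification of $\omega$-Lie algebras},
\texttt{arXiv:2211.09026}.

\bibitem[CE]{CE}
C. Chevalley and S. Eilenberg,
\emph{Cohomology theory of Lie groups and Lie algebras},
Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[N]{N}
P. Nurowski,
\emph{Deforming a Lie algebra by means of a $2$-form},
J. Geom. Phys. \textbf{57} (2007), 1325--1329; \texttt{arXiv:math/0605748}.

\bibitem[Z]{Z}
P. Zusmanovich,
\emph{$\omega$-Lie algebras},
J. Geom. Phys. \textbf{60} (2010), 1028--1044; \texttt{arXiv:0812.0080}
(cited in the version of November 12, 2012).

\end{thebibliography}

\end{document}
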